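# Cache-Aided Interference Management Beyond One-Shot Delivery: The Degrees of Freedom Within a Factor of 3/2

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a wireless network in which $K_T$ transmitters and $K_R$ receivers store uncoded parts of a library of $N\ge K_R$ files. The transmitters together can hold $t_T$ copies of the library, and the receivers $t_R$ copies. Naderializadeh, Maddah-Ali and Avestimehr determined the sum degrees-of-freedom (sum-DoF) of this network within a factor of 2 when delivery is one-shot and linear. We remove the restriction on delivery and also reduce the factor. For almost every constant channel, we determine the sum-DoF over all delivery schemes within a factor of $3/2$, for all network and cache sizes. The factor is $4/3$ if $K_T\ge K_R$ or $t_T\ge3$. For $K_T\ge K_R$ and integer $t_T,t_R$, interference costs at most a fraction $1/\binom{t_T+t_R+1}{t_T}$ of the $K_R$ degrees of freedom. This fraction is tight up to a polynomial factor in large square networks.

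The achievable scheme combines transmitter cooperation, receiver side information and interference alignment. We design it in an exterior algebra, for a virtual channel that the physical channel can imitate with vanishing loss. The converse is a family of cut bounds that holds for every uncoded placement.

## I. Introduction

Prefetching gives a wireless network two ways to handle interference. Transmitters that hold the same bits can send them jointly, and a receiver that holds bits requested by someone else can subtract them. The basic question is how much these two resources are worth together.

Caching at receivers was studied in [1], and caching at transmitters in [2]. Naderializadeh, Maddah-Ali and Avestimehr [3] treated both. They showed that the best one-shot linear scheme has a sum-DoF between $\min\{t_T+t_R,K_R\}$ and twice this value. Their converse was later tightened within the same class of schemes [4]. Interference alignment does much better than one-shot delivery. Hachem, Niesen and Diggavi [5] used it, without transmitter cooperation, to come within a factor of 13.5 of the optimum. Xu, Tao and Liu [6] added zero-forcing, and obtained a factor of 2 for $K_T\ge K_R$ and 12 otherwise. The converses of [5] and [6] also allow forms of coded placement, which we do not treat. Other combinations of alignment and zero-forcing appear in [7] and, for distributed computing, in [8]. For networks without receiver caches, Girgis et al. gave a factor of 2 [9] and a stronger converse for uncoded placement [10].

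In this paper we keep the constant channel and the uncoded placement of [3], and allow arbitrary delivery. We give explicit upper and lower bounds whose ratio never exceeds $3/2$, and never exceeds $4/3$ when $K_T\ge K_R$ or $t_T\ge3$. To our knowledge, these are the first factors below 2 that hold for networks of any size with caches at both ends.

Our scheme uses the placement of [3] with a new delivery phase. We add commuting nilpotent operators to the channel gains. On the resulting virtual channel, an identity in an exterior algebra confines all unknown interference to one small subspace. We then transfer the scheme to the physical channel using asymptotic alignment [11] in its Diophantine form [12], [13].

The converse combines the cut argument of [10] with the ordering of receivers used in [14], [15]. We compare it with the scheme separately for each way of replicating a bit, so no assumption on the form of the optimal placement is needed.

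Section II gives the model and Section III the results. Sections IV and V contain the scheme and the converse. Section VI discusses what remains open.

## II. Problem Formulation

### A. Problem Overview

The caches are filled before the demands are known. Each receiver then requests one file, and the transmitters serve all requests using only their own caches. We seek the shortest worst-case delivery time at high signal-to-noise ratio.

We write $L=K_T$, $K=K_R$ and $[m]=\{1,\dots,m\}$. We use $\binom mu=0$ for $u>m$.

### B. Detailed Problem Description

Receiver $k$ observes
$$Y_k(t)=\sum_{i=1}^{L}h_{ki}X_i(t)+Z_k(t).$$
The matrix $H=(h_{ki})\in\mathbb C^{K\times L}$ is constant and known to all nodes. The noises are independent $\mathcal{CN}(0,1)$, and each transmitter has average power at most $P$. The library has $N\ge K$ files $W_1,\dots,W_N$, each of $F$ independent uniform bits.

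*Prefetching Phase:* Each transmitter stores at most $M_TF$ library bits, and receiver $k$ stores a set $\mathcal Q_k$ of at most $M_RF$ bits. As in [3], every bit is stored by at least one transmitter. We put
$$t_T=\frac{LM_T}{N}\in[1,L],\qquad t_R=\frac{KM_R}{N}\in[0,K).$$

*Delivery Phase:* Receiver $k$ requests $W_{d_k}$. Each transmitter sends $n$ symbols, which may be any function of its cache, the demands and $H$. Each receiver decodes from its cache and its $n$ observations.

**Definition 1.** Let $\delta(P)$ be the infimum of the ratios $n/F$ for which the error probability can be made to vanish, for all demands, as $F\to\infty$. The normalized delivery time and the sum-DoF are
$$T^*=\limsup_{P\to\infty}\,\delta(P)\log P,\qquad \mathsf{DoF}^*=\frac{K(1-M_R/N)}{T^*}.$$

A bit has *type* $(\tau,r)$ if exactly $\tau$ transmitters and $r$ receivers store it. A *profile* is a probability distribution $\alpha$ on $[L]\times\{0,\dots,K\}$ with $\mathbb E_\alpha[\tau]\le t_T$ and $\mathbb E_\alpha[r]\le t_R$. For any placement, the type of a uniformly chosen library bit is distributed according to a profile.

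## III. Main Result and its Implications

For a type with $r<K$, let
$$s=r+1,\qquad p=\tau-1,\qquad \ell=\min\{K,L\},\qquad x=\frac{Ls}{K}.$$
Our scheme gives each receiver $D$ useful dimensions and at most $\Delta$ interference dimensions. For $\tau=1$,
$$\Delta=\binom{K-1}{s},\qquad D=L\binom{K-1}{r}. \tag{1}$$
For $\tau\ge2$,
$$\Delta=\sum_{u=0}^{s}\binom{\ell}{p+u}\binom{K-\ell}{s-u},\qquad D=\binom Ks\binom Lp+\binom{K-1}{r}\binom L\tau-\Delta. \tag{2}$$
The bounds (7) and (12) below show that $D>0$. For $a\in[\ell]$, define
$$\pi(\tau,r)=\frac{\Delta}{D},\qquad \phi_a(\tau,r)=\frac1x\cdot\frac{\binom{a-1}{\tau-1}}{\binom{L-1}{\tau-1}}\cdot\frac{\binom{K-a}{s}}{\binom Ks},$$
and set $\pi=\phi_a=0$ for $r=K$. Our two bounds are the values of the following linear programs over profiles:
$$\overline T=\min_\alpha\ \mathbb E_\alpha\Big[\Big(1-\frac rK\Big)(1+\pi)\Big],\qquad \underline T=\min_\alpha\max_{a\in[\ell]}\ \mathbb E_\alpha\Big[\Big(1-\frac rK\Big)(1+\phi_a)\Big].$$

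**Theorem 1.** *For all $K_T$, $K_R$, $N\ge K_R$, all cache sizes, and almost every $H$,*
$$\underline T\le T^*\le\overline T\le c\,\underline T .$$
*Here $c=4/3$ if $K_T\ge K_R$ or $t_T\ge3$, and $c=3/2$ otherwise. In particular,*
$$\frac{K_R-t_R}{\overline T}\le\mathsf{DoF}^*\le c\,\frac{K_R-t_R}{\overline T}.$$

When there are at least as many transmitters as receivers, we can also describe the distance to the full sum-DoF $K_R$.

**Theorem 2.** *Let $t_T,t_R$ be integers and let $\Gamma=\binom{t_T+t_R+1}{t_T}$. If $K_T\ge K_R$, then for almost every $H$,*
$$\mathsf{DoF}^*\ge K_R\Big(1-\frac1\Gamma\Big).$$
*If $K_T=K_R=K\to\infty$ with $t_T,t_R$ fixed, and $H$ is generic for each $K$, then*
$$\limsup_{K\to\infty}\frac{\mathsf{DoF}^*}{K}\le1-\frac{1}{1+t_T(t_R+1)\Gamma}.$$

These results have several consequences.

1. (*All delivery schemes*) The converse covers nonlinear codes and coding over time. The factor in Theorem 1 is therefore measured against the true optimum for uncoded placement, whereas the factor 2 in [3] is measured against the best one-shot linear scheme.

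2. (*The two kinds of cache reinforce each other*) Under one-shot delivery, the gains $t_T$ and $t_R$ add. In a large square network with unrestricted delivery, the fraction of the sum-DoF lost to interference is $1/\Gamma$, up to a polynomial factor. This quantity is symmetric in $t_T$ and $t_R+1$, and it decays exponentially when both grow in proportion.

3. (*Connection to alignment without cooperation* [5]) For $\tau=1$ we have $\pi=(K-s)/(Ls)$, which is the performance of [5]. In a large square network that scheme loses a fraction $1/(t_R+2)$, whatever the value of $t_T$. Since $\phi_1(1,r)=\pi(1,r)$, our bounds coincide when $t_T=1$.

4. (*Connection to transmitter-only caching* [10]) For $t_R=0$, the terms $1+\phi_a$ are those of the converse in [10].

**Remark 1.** At some parameters earlier schemes are faster than ours. Examples are [3] when $t_T+t_R\ge K_R$ and [6] when $t_T+t_R=K_R-1$. Using the best available scheme for each type can only improve the guarantee.

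**Example 1.** Take 100 transmitters and 100 receivers, each storing 2% of the library, so that $t_T=t_R=2$. By [3], one-shot linear schemes have sum-DoF at most 8. The scheme of [5] achieves about 75.6. Theorem 2 gives at least 90.

## IV. Achievable Scheme

We first treat the channel gains as indeterminates and work over the field $\mathbb F=\mathbb Q(\mathbf h)$ of rational functions in them.

Let $V$ be an $\mathbb F$-vector space with basis $e_1,\dots,e_K$, and let $G$ be one with basis $g_1,\dots,g_L$. We work in the exterior algebra of $V\oplus G$ and write the wedge product as juxtaposition. For a set $\mathcal R$, the symbol $e_{\mathcal R}$ denotes the ordered product of the $e_k$ with $k\in\mathcal R$, and similarly for other vectors.

Let $\partial_k$ and $\delta_i$ be the contractions dual to $e_k$ and $g_i$. Thus $\partial_k$ is the odd derivation that maps $e_k$ to 1 and every other basis vector to 0, and likewise for $\delta_i$. The *level* of a monomial is its number of factors $g_i$. We write $\omega_u$ for the level-$u$ part of $\omega$. Finally, put
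$$c_i=\sum_k h_{ki}e_k,\qquad b_i=g_i-c_i .$$

For a type $(\tau,r)$, the *virtual channel* has inputs and outputs in $E=\Lambda^{s+p}(V\oplus G)$, and is given by
$$y_k=\sum_{i=1}^L(h_{ki}+A_{ki})v_i,\qquad A_{ki}=g_i\partial_k . \tag{3}$$
The operators $\partial_k$ and the multiplications by $g_i$ all anticommute, so the $A_{ki}$ commute. They raise the level, so they are nilpotent. In the monomial basis they are integer matrices. These three properties will let us imitate (3) on the physical channel.

### A. Description of the Achievable Scheme via an Example

Let $L=K$, $\tau=2$ and $r=0$. To send a stream to receiver $j$, transmitters $i$ and $i'$ use the precoders
$$v_i=-e_jc_{i'},\qquad v_{i'}=-g_ie_j .$$
If $i=i'$, that transmitter uses their sum. Substituting in (3) gives
$$y_k=-h_{ki}\,e_jc_{i'}-\mathbf 1\{k=j\}\,(g_ic_{i'}+g_ig_{i'}).$$

At every unintended receiver the stream falls in $\Lambda^2V$, which has dimension $\binom K2$. Receiver $j$ also sees the terms $g_ic_{i'}$. These are independent for all $K^2$ pairs $(i,i')$, because $c_1,\dots,c_K$ is a basis of $V$. Each receiver thus obtains $K^2$ streams in $K^2+\binom K2$ dimensions. The sum-DoF is $2K^2/(3K-1)$, although each bit is stored only twice.

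### B. Description of the General Achievable Scheme

Fix a type $(\tau,r)$ with $r<K$.

#### 1) Prefetching Phase

We use the placement of [3]. File $W_f$ is split into equal subfiles $W_{f,\mathcal T,\mathcal R}$, one for each $\mathcal T\subseteq[L]$ of size $\tau$ and each $\mathcal R\subseteq[K]$ of size $r$. This subfile is stored at the transmitters in $\mathcal T$ and the receivers in $\mathcal R$.

#### 2) Delivery Phase

A *stream* is specified by:

- a receiver $j$;
- a set $\mathcal R\subseteq[K]\setminus\{j\}$ of size $r$;
- a lead transmitter $i_0\in[L]$;
- a set $\mathcal U\subseteq[L]$ of size $p$, which may contain $i_0$.

Put $\omega=e_je_{\mathcal R}b_{\mathcal U}$ and $\kappa_u=(-1)^{u-1}(u-1)!$. The precoder of the stream at transmitter $i$ is
$$v_i=\mathbf 1\{i=i_0\}\,\omega_0+\sum_{u\ge1}\kappa_u\,g_{i_0}\delta_i\omega_u . \tag{4}$$
Its coordinates are polynomials in $\mathbf h$, and it is zero unless $i\in\mathcal U\cup\{i_0\}$. We fix a set $\mathcal T\supseteq\mathcal U\cup\{i_0\}$ of size $\tau$, and let the stream carry bits of $W_{d_j,\mathcal T,\mathcal R}$. Every transmitter that takes part has these bits.

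Let $\kappa$ be the invertible map that multiplies each level $u\ge1$ by $\kappa_u$, and let $\nabla_k=\partial_k+\sum_ih_{ki}\delta_i$.

**Lemma 1.** *With the precoders (4), the output of (3) is*
$$y_k=h_{ki_0}\omega_0+\kappa\big(g_{i_0}\nabla_k\omega\big). \tag{5}$$

*Proof.* At level 0 the output is $h_{ki_0}\omega_0$. At level $u\ge1$, the scalar gains contribute $\kappa_ug_{i_0}\sum_ih_{ki}\delta_i\omega_u$. We show that the operators $A_{ki}$ contribute $\kappa_ug_{i_0}\partial_k\omega_{u-1}$.

For $u=1$ this is immediate. For $u\ge2$, anticommutation gives
$$\kappa_{u-1}\sum_ig_i\partial_kg_{i_0}\delta_i\omega_{u-1}=-\kappa_{u-1}\,g_{i_0}\Big(\sum_ig_i\delta_i\Big)\partial_k\omega_{u-1}.$$
The operator $\sum_ig_i\delta_i$ multiplies level $u-1$ by $u-1$, and $-(u-1)\kappa_{u-1}=\kappa_u$. The two contributions therefore add up to $\kappa_ug_{i_0}(\nabla_k\omega)_{u-1}$. ∎

The operator $\nabla_k$ is an odd derivation with $\nabla_ke_j=\mathbf 1\{k=j\}$ and $\nabla_kb_i=0$. By (5), a receiver $k$ is therefore in one of three situations.

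- If $k\in\mathcal R$, it has cached the stream and subtracts it.
- If $k\notin\mathcal R\cup\{j\}$, it sees only $h_{ki_0}\omega_0$, which is at level 0.
- If $k=j$, it also sees $\kappa(g_{i_0}e_{\mathcal R}b_{\mathcal U})$, which lies entirely above level 0.

The next lemma counts the dimensions involved.

**Lemma 2.** *(a) For each $k$, the vectors $\omega_0$ of the streams with $k\notin\mathcal R\cup\{j\}$ span a space of dimension at most $\Delta$.*

*(b) For each $j$, the vectors $g_{i_0}e_{\mathcal R}b_{\mathcal U}$ of the streams intended for $j$ span a space of dimension at least $D$.*

*Proof.* See Appendix A. ∎

For each receiver we keep $D$ streams whose vectors in part (b) are independent, and discard the rest. The following property then holds at every receiver:

> The streams that the receiver has not cached span at most $D+\Delta$ dimensions over $\mathbb F$, and its own $D$ streams are independent modulo the other uncached streams. $\quad$ (6)

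This property is all that is needed to return to the physical channel.

**Lemma 3.** *For almost every $H$, all retained streams can be delivered simultaneously over the physical channel, each with DoF arbitrarily close to $1/(D+\Delta)$. Transmitter $i$ uses only the streams for which $v_i\ne0$.*

*Proof.* See Appendix B. ∎

### C. Analysis of the Sum-DoF of the Proposed Achievable Scheme

The retained streams have total DoF $KD/(D+\Delta)=K/(1+\pi)$, but they need not serve all subfiles equally. We therefore share time equally among the $K!\,L!$ versions of the scheme obtained by relabeling receivers and transmitters. Relabeling acts transitively on the triples $(j,\mathcal T,\mathcal R)$ with $j\notin\mathcal R$, so all missing subfiles are now served at the same rate. Repeated demands are treated as requests for different files.

In total $K(1-r/K)F$ bits are missing. The normalized delivery time for one type is thus $(1-r/K)(1+\pi)$.

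Given a profile $\alpha$, we store a fraction $\alpha(\tau,r)$ of each file with type $(\tau,r)$ and deliver the parts one after another. Parts with $r=K$ need no delivery. The placement is symmetric, so it meets every cache constraint. Rational profiles suffice, since we can round the entries down and move the remaining mass to type $(1,0)$. This proves $T^*\le\overline T$.

Now let $L\ge K$. We claim that
$$\frac{\Delta}{D+\Delta}\le\binom{\tau+s}{\tau}^{-1}. \tag{7}$$
For $\tau=1$ this follows from $\pi=(K-s)/(Ls)\le1/s$. For $\tau\ge2$, formula (2) gives
$$\Delta=\binom K{s+p}=\frac{\binom Ks\binom{K-s}p}{\binom{s+p}s}\le\frac{\binom Ks\binom{L-1}p}{\binom{s+p}s},$$
$$D+\Delta=\binom Ks\Big[\binom Lp+\frac{sL}{K\tau}\binom{L-1}p\Big]\ge\binom Ks\binom{L-1}p\Big(1+\frac s\tau\Big).$$
Since $\binom{s+p}s(1+s/\tau)=\binom{\tau+s}\tau$, we obtain (7). Taking $(\tau,r)=(t_T,t_R)$ proves the first part of Theorem 2.

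## V. Converse

We first bound the delivery time for one cut and one demand vector. We then average over cuts and demands, and compare the result with the scheme. Throughout, every square submatrix of $H$ is assumed invertible, which holds for almost every $H$.

### A. A Bound for One Cut

Fix distinct demands, an ordering $k_1,\dots,k_K$ of the receivers, and a set $\mathcal B$ of $a\le\ell$ transmitters. Let $\mathcal A=\{k_1,\dots,k_a\}$. For each $u>a$, take the bits of $W_{d_{k_u}}$ that are stored at no transmitter outside $\mathcal B$ and at none of the receivers $k_1,\dots,k_u$. Let $\mathcal S$ be the set of all these bits, and let $\mathcal S^c$ be the rest of the library.

**Lemma 4.** *Every sequence of schemes with vanishing error probability satisfies*
$$\sum_{k\in\mathcal A}|W_{d_k}\setminus\mathcal Q_k|+|\mathcal S|\le an\big(\log P+O(1)\big)+o(F),$$
*where, for $P\ge1$, the term $O(1)$ depends only on $H$.*

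*Proof.* Write $Y_k$ for the whole received block. For $k\in\mathcal A$, both $\mathcal Q_k$ and $W_{d_k}$ are contained in $\mathcal S^c$. Fano's inequality gives
$$|W_{d_k}\setminus\mathcal Q_k|\le I(\mathcal S^c;Y_k)+o(F). \tag{8}$$

Next, $\mathcal S$ can be decoded from $\mathcal S^c$ and all the outputs. Indeed, the cache of receiver $k_u$ contains only bits of $\mathcal S^c$ and bits of files requested by earlier receivers. We can therefore run the decoders of $k_{a+1},\dots,k_K$ in this order. Hence
$$|\mathcal S|\le I(\mathcal S;Y_{[K]}\mid\mathcal S^c)+o(F).$$

Given $\mathcal S^c$, the inputs of the transmitters outside $\mathcal B$ are known. The vector
$$Y_{\mathcal A^c}-H_{\mathcal A^c,\mathcal B}\,H_{\mathcal A,\mathcal B}^{-1}\,Y_{\mathcal A}$$
is then a known signal plus Gaussian noise whose covariance depends only on $H$. It follows that $I(\mathcal S;Y_{\mathcal A^c}\mid Y_{\mathcal A},\mathcal S^c)=O(n)$. The noises at different receivers are independent, so
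$$|\mathcal S|\le\sum_{k\in\mathcal A}I(\mathcal S;Y_k\mid\mathcal S^c)+O(n)+o(F). \tag{9}$$

Add (8), for all $k\in\mathcal A$, to (9). The lemma follows because
$$I(\mathcal S^c;Y_k)+I(\mathcal S;Y_k\mid\mathcal S^c)=I(\mathcal S,\mathcal S^c;Y_k)\le n(\log P+O(1)).\qquad∎$$

### B. Averaging over Demands and Cuts

Choose the distinct demands, the ordering and $\mathcal B$ uniformly and independently. Let $\alpha$ be the profile of the placement. The mean of $|W_{d_k}\setminus\mathcal Q_k|$ is $F\,\mathbb E_\alpha[1-r/K]$.

For $u>a$, a bit of type $(\tau,r)$ in the file requested by $k_u$ belongs to $\mathcal S$ with probability
$$\frac{\binom a\tau}{\binom L\tau}\cdot\frac{\binom{K-u}r}{\binom Kr}.$$
Since $\sum_{u>a}\binom{K-u}r=\binom{K-a}{r+1}$, the mean of $|\mathcal S|$ is
$$F\,\mathbb E_\alpha\Bigg[\frac{\binom a\tau\binom{K-a}{r+1}}{\binom L\tau\binom Kr}\Bigg]=aF\,\mathbb E_\alpha\Big[\Big(1-\frac rK\Big)\phi_a\Big].$$
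Lemma 4 now gives, for every $a\in[\ell]$,
$$\frac nF\big(\log P+O(1)\big)\ge\mathbb E_\alpha\Big[\Big(1-\frac rK\Big)(1+\phi_a)\Big]-o(1).$$
Letting $F\to\infty$ and then $P\to\infty$ proves $T^*\ge\underline T$.

### C. Comparison with the Achievable Scheme

The following lemma compares the two bounds one type at a time.

**Lemma 5.** *(a) There is a probability vector $(w_a)_{a\in[\ell]}$, depending only on $K$ and $L$, such that every type satisfies*
$$1+\pi(\tau,r)\le c_0\Big(1+\sum_aw_a\phi_a(\tau,r)\Big).$$
*Here $c_0=4/3$ if $L\ge K$, and $c_0=3/2$ if $L<K$.*

*(b) If $3\le L<K$, then $1+\pi(3,r)\le\frac43\big(1+\phi_L(\tau,r)\big)$ for all $\tau$ and $r$.*

*Proof.* See Appendix C. ∎

Let $\alpha$ attain $\underline T$. Multiply part (a) by $1-r/K$ and average over $\alpha$. A weighted average over $a$ is at most the maximum over $a$, so $\overline T\le c_0\underline T$.

If $L<K$ and $t_T\ge3$, keep the distribution of $r$ under $\alpha$ and set $\tau=3$. This is again a profile, and part (b) gives $\overline T\le\frac43\underline T$. The proof of Theorem 1 is complete.

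### D. Large Square Networks

It remains to prove the second part of Theorem 2. Let $L=K$, fix $\theta\in(0,1)$, and take $a=\lceil\theta K\rceil$. For each fixed type, as $K\to\infty$,
$$\Big(1-\frac rK\Big)\phi_a(\tau,r)\longrightarrow\psi(\tau,r)=\frac{\theta^{\tau-1}(1-\theta)^{r+1}}{r+1}.$$

The minimizing profiles have bounded means. Along any subsequence we can therefore extract a limit distribution, and by Fatou's lemma its means are at most $t_T$ and $t_R$. As a function of real arguments, $\psi$ is decreasing in each variable and log-convex, hence convex. Fatou's lemma and Jensen's inequality give
$$\liminf_{K\to\infty}\underline T\ge1+\psi(t_T,t_R).$$
This holds for every $\theta$, and
$$\int_0^1\psi(t_T,t_R)\,d\theta=\frac1{t_T(t_R+1)\Gamma}.$$
Since $\mathsf{DoF}^*/K\le1/\underline T$, Theorem 2 follows.

## VI. Concluding Remarks and Future Directions

We determined the sum-DoF of the cache-aided interference network with uncoded placement within a factor of $3/2$, without any restriction on delivery. The factor is $4/3$ when $K_T\ge K_R$ or $t_T\ge3$. In large square networks, the loss caused by interference is governed by a binomial coefficient in the two cache sizes.

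We have not determined the exact value. The natural candidate is $T^*=\underline T$, and we could neither prove nor disprove it in general. One visible loss in our scheme is that Lemma 2(b) usually forces us to discard some streams. The constant $3/2$ is obtained from only two cut sizes, so the true worst-case ratio $\overline T/\underline T$ may be smaller.

Coded placement and libraries with $N<K_R$ are outside our converse. The scheme also relies on asymptotic alignment, and it would be useful to know how much of its gain survives at moderate power.

## Appendix A: Proof of Lemma 2

If $p=0$, then $\omega_0=e_je_{\mathcal R}$, and $\binom{K-1}s$ such monomials avoid $e_k$. The $L\binom{K-1}r$ monomials $g_{i_0}e_{\mathcal R}$ are independent. This gives (1).

Now let $p\ge1$. Let $C$ be the span of the $c_i$ and $B$ the span of the $b_i$. Then $\dim C=\ell$ and $V\oplus G=V\oplus B$.

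*(a)* We have $\omega_0=\pm e_je_{\mathcal R}c_{\mathcal U}\in\Lambda^sV\cdot\Lambda^pC$. Extend a basis of $C$ to a basis of $V$. The space $\Lambda^sV\cdot\Lambda^pC$ is spanned by the monomials of degree $s+p$ that have at least $p$ factors from $C$. By (2), there are $\Delta$ of them.

*(b)* Let $V'$ be the span of the $e_k$ with $k\ne j$, and define
$$\mathcal X=\Lambda^rV'\cdot\Lambda^pB,\qquad \mathcal Y=\big(\Lambda^sV\cdot\Lambda^pB\big)\oplus\big(\Lambda^rV'\cdot\Lambda^{p+1}B\big).$$
The span in question is $G\mathcal X$. It lies in $\mathcal Y$ because $g_i=c_i+b_i$. Since $\dim\mathcal Y=D+\Delta$, it suffices to show that $\dim(\mathcal Y/G\mathcal X)\le\Delta$.

Change the basis of $G$, and change the $c_i$ and $b_i$ in the same way, so that:

- $c_1\notin V'$;
- $c_2,\dots,c_\ell$ are independent vectors in $V'$;
- $c_i=0$ for $i>\ell$.

This is possible because $C\not\subseteq V'$. Extend $c_2,\dots,c_\ell$ to a basis of $V'$ by vectors $f_1,\dots,f_{K-\ell}$.

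Work modulo $G\mathcal X$. For $\xi\in\mathcal X$ we have $b_i\xi\equiv-c_i\xi$, so the first summand of $\mathcal Y$ spans the quotient. For $\zeta\in\Lambda^rV'\cdot\Lambda^{p-1}B$, applying this relation twice gives
$$c_ib_{i'}\zeta\equiv-b_ib_{i'}\zeta=b_{i'}b_i\zeta\equiv-c_{i'}b_i\zeta. \tag{10}$$

The first summand of $\mathcal Y$ is spanned by the monomials $f_Ic_Jb_{J'}$ with $J\subseteq[\ell]$, $|I|+|J|=s$ and $|J'|=p$. Relation (10) exchanges $i\in J$ with $i'\in J'$, provided that $1\notin J\setminus\{i\}$. If $i=i'$, it shows that the monomial is congruent to zero.

Suppose first that $1\in J$. If also $1\in J'$, the monomial is congruent to zero. Otherwise, exchanging 1 with an element of $J'$ gives zero or a monomial with $1\notin J$. Hence the monomials with $1\notin J$ span the quotient.

For such a monomial all exchanges are allowed, and there are three cases.

- If $J$ meets $J'$, the monomial is congruent to zero.
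- If $J'$ contains some $i'>\ell$, then $\ell=K$, so $I$ is empty and $J$ is not. An exchange introduces the factor $c_{i'}=0$, so the monomial is congruent to zero.
- Otherwise $J$ and $J'$ are disjoint subsets of $[\ell]$. Any two such monomials with the same $I$ and the same $J\cup J'$ are linked by exchanges that do not move the index 1. They are therefore congruent up to sign.

The dimension of the quotient is thus at most the number of pairs $(I,J\cup J')$. With $u=|J|$, this number is at most $\sum_u\binom{K-\ell}{s-u}\binom\ell{p+u}=\Delta$. ∎

## Appendix B: Proof of Lemma 3

We use the following consequence of a theorem of Kleinbock [13, Theorem 1.1].

> Let $f_1,\dots,f_M$, $M\ge2$, be complex polynomials in several variables that are linearly independent over $\mathbb R$. At almost every point, for every $\epsilon>0$, there is $\chi>0$ such that
> $$\Big|\sum_\mu m_\mu f_\mu\Big|\ge\chi\,\|\mathbf m\|^{-(M-2)/2-\epsilon}\quad\text{for all nonzero }\mathbf m\in\mathbb Z^M. \tag{11}$$

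That theorem states that an analytic map into $\mathbb C^{M-1}$ is strongly extremal, and hence extremal, if its coordinates together with 1 are independent over $\mathbb R$. Applying it to $(f_2/f_1,\dots,f_M/f_1)$ gives (11).

*Removing the nilpotent operators.* Consider the elements of $E$ whose coordinates in the monomial basis lie in $\mathbb Q[\mathbf h]$. On these, define
$$\Phi=\exp\Big(-\sum_{k,i}A_{ki}\frac{\partial}{\partial h_{ki}}\Big).$$
The series is finite, and $\Phi$ is $\mathbb Q$-linear and invertible. The $A_{ki}$ are constant and commute, so the product rule gives $\Phi\,(h_{ki}+A_{ki})=h_{ki}\Phi$.

Introduce one new variable $\lambda_e$ for each coordinate $e$ of $E$, and let
$$\Psi(v)=\sum_e\lambda_e(\Phi v)_e\in\mathbb Q[\mathbf h,\boldsymbol\lambda].$$
Then $\Psi$ is $\mathbb Q$-linear and injective, and
$$\Psi\big((h_{ki}+A_{ki})v\big)=h_{ki}\Psi(v).$$

*Alignment.* Let $n_\nu=\binom{\nu+KL}{KL}$ be the number of monomials in $\mathbf h$ of degree at most $\nu$. Split each stream into $n_\nu$ substreams, one for each such monomial $\mu$. Transmitter $i$ sends the substream with the scalar coefficient $\Psi(\mu v_i)$. It then reaches receiver $k$ with coefficient $\Psi(\mu y_k)$, where $y_k$ is the output of the virtual channel for that stream.

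The coordinates of the vectors $\mu y_k$ have degree at most $\nu+\nu_0$, for a constant $\nu_0$. By (6), the vectors of the uncached substreams lie in an $\mathbb F$-subspace of dimension at most $D+\Delta$. Elements of that subspace are determined by at most $D+\Delta$ fixed coordinates. The uncached coefficients therefore span a $\mathbb Q$-space of dimension at most
$$M=(D+\Delta)\,n_{\nu+\nu_0}.$$
Also by (6), the coefficients of the receiver's own substreams are $\mathbb Q$-independent modulo the other uncached coefficients.

At each receiver, choose a $\mathbb Z$-basis of the additive group generated by the uncached coefficients. It consists of at most $M$ polynomials with rational coefficients, and these are independent over $\mathbb R$. Fix $\epsilon>0$. By Fubini's theorem, for almost every $H$ we can choose $\boldsymbol\lambda$ so that (11), with the exponent given by $M$, holds for all these bases. A basis with one element only needs to be nonzero at the chosen point.

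*Modulation and decoding.* Each substream sends symbols from $\{0,\dots,Q-1\}$, scaled by $Q^{(M-2)/2+2\epsilon}$. The transmit power is $O(Q^{M+4\epsilon})$, and we take $Q$ as large as $P$ allows.

After subtracting its cached substreams, a receiver sees noise plus a scaled integer combination of its basis, with integers of size $O(Q)$. By (11), distinct combinations are at distance $\Omega(Q^\epsilon)$. The receiver recovers the combination unless the noise exceeds half this distance. The combination determines its own symbols, by the independence noted above.

These noise events are independent over time, and their probability tends to zero with $Q$. By the Gilbert–Varshamov bound, an outer code of rate $(1-o(1))\log Q$ corrects the resulting errors. Each stream therefore has DoF
$$\frac{n_\nu}{(D+\Delta)\,n_{\nu+\nu_0}+4\epsilon},$$
which tends to $1/(D+\Delta)$ as $\nu\to\infty$. Only countably many null sets of matrices $H$ have been excluded. ∎

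## Appendix C: Proof of Lemma 5

Both claims are trivial for $r=K$, so let $r<K$.

**The case $L\ge K$.** If $K=1$, then $\pi=0$. Otherwise let $w_a=1/(K-1)$ for $a\in[K-1]$. The identity $\sum_a\binom{a-1}{\tau-1}\binom{K-a}s=\binom K{\tau+s}$ gives
$$\bar\phi:=\sum_aw_a\phi_a=\frac{\binom K{\tau+s}}{(K-1)\,x\binom{L-1}{\tau-1}\binom Ks}.$$
If $\binom{\tau+s}\tau\ge4$, then (7) already gives $1+\pi\le4/3$. Three pairs $(\tau,s)$ remain.

- For $(1,1)$, we have $\pi=(K-1)/L\le1$ and $\bar\phi=K/(2L)\ge\pi/2$. Hence $1+\pi\le\frac43(1+\bar\phi)$.
- For $(1,2)$, we have $\pi=(K-2)/(2L)\le1/2$ and $\bar\phi\ge\pi/3$. The same inequality follows.
- For $(2,1)$, we have $\Delta=\binom K2$ and $D\ge KL$. Thus $\pi\le y/2$, where $y=(K-1)/L$, and we are done if $y\le2/3$. Otherwise $K\ge3$ and $L<\frac32(K-1)\le(K-1)^2$, so
$$\bar\phi=\frac{(K-1)^2-1}{6L(L-1)}\ge\frac{y^2}6 .$$
The inequality $1+y/2\le\frac43(1+y^2/6)$ is equivalent to $4y^2-9y+6\ge0$, which always holds.

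**The case $L<K$: a bound on $\pi$.** Let $z=\binom{K-L}s/\binom Ks$, so that $\phi_L=z/x$ for every $\tau$. This is the probability that a uniform $s$-subset of $[K]$ avoids $L$ given elements. The union bound and the inequality $z\le(1-s/K)^L\le e^{-x}$ give
$$\max\{0,1-x\}\le z\le\frac1{1+x}.$$

Let $\tau\ge2$ and $\rho=(L-p)/(L\tau)\le1/\tau$. For $u\ge1$,
$$\binom L{p+u}=\frac{\binom Lu\binom{L-u}p}{\binom{p+u}u}\le\rho\binom Lu\binom Lp .$$
Substituting in (2) and using Vandermonde's identity gives
$$\Delta\le\binom Ks\binom Lp\big(z+\rho(1-z)\big),\qquad D+\Delta=\binom Ks\binom Lp(1+\rho x).$$
The ratio of the right-hand sides is nondecreasing in $\rho$, because $z\le1/(1+x)$. For any integer $m$ with $2\le m\le\tau$, we may therefore replace $\rho$ by $1/m$. This yields
$$\frac{\Delta}{D+\Delta}\le\frac{1+(m-1)z}{m+x}<1,\qquad \pi\le R_m(z):=\frac{1+(m-1)z}{(m-1)(1-z)+x}. \tag{12}$$

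For fixed $x$, the function $R_m$ is convex in $z$. At the left end of the range of $z$ it is at most $1/m+z/x$. At the right end it equals $1/x$. Checking the two endpoints shows that
$$\pi\le\beta_0+\beta_1\frac zx\quad\text{whenever}\quad\beta_0\ge\frac1m,\quad\beta_1\ge1,\quad\beta_0x^2+(\beta_0-1)x+\beta_1-1\ge0. \tag{13}$$

**Part (b).** Take $m=3$ and $(\beta_0,\beta_1)=(1/3,4/3)$. The quadratic in (13) is $(x-1)^2/3\ge0$.

**Part (a) for $L<K$.** Put weight $w$ on $a=L$ and weight $1-w$ on $a=1$, where
$$w=\tfrac23\ \text{ if }2L\ge K,\qquad w=\tfrac34\ \text{ if }2L<K .$$

For $\tau\ge2$, it suffices to show that $\pi\le\frac12+\frac32w\,z/x$. We use $m=2$.

- If $w=3/4$, take $(\beta_0,\beta_1)=(1/2,9/8)$. The quadratic is $(x-\frac12)^2/2\ge0$.
- If $w=2/3$ and $s\ge2$, then $x\ge1$. Take $(\beta_0,\beta_1)=(1/2,1)$. The quadratic is $x(x-1)/2\ge0$.
- If $w=2/3$ and $s=1$, then $z=1-x$ is the left endpoint, so $\pi\le\frac12+z/x$.

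For $\tau=1$, we have $\pi=\phi_1=(1-x/L)/x$. The required inequality becomes
$$(3w-1)(1-x/L)\le x+3wz .$$
For $w=2/3$ it follows from $x+z\ge1$. For $w=3/4$ it reads
$$4x+9z+5x/L\ge5. \tag{14}$$
This is clear for $x\ge5/4$. For $x\le4/5$ it follows from $z\ge1-x$.

Suppose finally that $4/5<x<5/4$. Since $2L<K$, we have $s>2x$. Bonferroni's inequality gives $z\ge1-x+S_2-S_3$, where
$$S_2=\binom L2\frac{s(s-1)}{K(K-1)}\ge\frac{x(2x-1)}4\Big(1-\frac1L\Big),\qquad S_3=\binom L3\frac{s(s-1)(s-2)}{K(K-1)(K-2)}\le\frac x3S_2 .$$
Consequently
$$9z\ge9-9x+\Big(1-\frac1L\Big)\cdot\frac34x(3-x)(2x-1).$$
The expression $\frac34x(3-x)(2x-1)$ is at least $2x-1$ on $[4/5,1]$, and at least $3x-\frac32$ on $[1,5/4]$. In both ranges it is therefore at least $5x-4$. The left side of (14) is then at least $5+4/L$. ∎
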